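\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{Linear independence of zeros with no exceptional moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Linear Independence Hypothesis for explicit families of Dirichlet $L$-functions over $\F_q[t]$. Let $n\geq5$ be prime and let $q$ be large in terms of $n$. For every irreducible modulus of degree $n$ and every even character of maximal order, we show that the angles of the non-trivial zeros, together with $\pi$, are linearly independent over $\Q$. No lower bound on $q$ is needed when $(q^n-1)/(q-1)$ is prime. In particular, if $2^n-1$ is a Mersenne prime, then the hypothesis holds for each non-trivial character to each irreducible modulus of degree $n$ over $\F_2$.
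\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$, and let $M\in\F_q[t]$ be monic and irreducible of degree $n$. A Dirichlet character modulo $M$ is \emph{even} if it is trivial on $\F_q^\times$. The even characters form a cyclic group of order
$$d:=\frac{q^n-1}{q-1}.$$
For a non-trivial even character $\chi$, Weil's Riemann Hypothesis (see \cite{Ro}) gives
$$\sum_{f\text{ monic}}\chi(f)u^{\deg f}=(1-u)L^*(u,\chi),\qquad L^*(u,\chi)=\prod_{j=1}^{n-2}(1-\alpha_ju),\qquad \alpha_j=\sqrt q\,e^{i\vartheta_j}.$$
We are interested in the following statement.

\medskip
\noindent\textbf{Hypothesis LI($\chi$)} (Linear Independence): \textit{The numbers $\pi,\vartheta_1,\dots,\vartheta_{n-2}$ are linearly independent over $\Q$.}
\medskip

Hypotheses of this kind underlie the theory of Chebyshev's bias. Rubinstein and Sarnak \cite{RS} used one to compute the densities in prime number races, and Sarnak \cite{Sa} used one to relate the bias of an elliptic curve to its rank. Fiorilli \cite{Fi} showed, again under linear independence, that arbitrarily biased elliptic curve races force the analytic rank to be unbounded. Over $\Q$ the hypothesis is not known for a single $L$-function. Over function fields, where the theory was set up by Cha \cite{Cha}, the Riemann Hypothesis is a theorem and linear independence is the assumption that remains. It can fail there, since some $L$-functions vanish at the central point \cite{Li,DL}.

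The main positive results are statistical. Building on work of Chavdarov \cite{Ch}, Kowalski \cite{Ko} proved linear independence for most curves in families with large monodromy, as $q\to\infty$. Cha, Fiorilli and Jouve \cite{CFJ} treated families of elliptic curves, and Perret-Gentil \cite{PG} treated exponential sums and super-even characters. These proofs use a large sieve, so they bound the number of exceptions without locating them, and they require $q$ to be large. For fixed $q$, even the non-vanishing of almost all quadratic $L$-functions at the central point is a recent result \cite{KPS}. Explicit examples with independent zeros have come from special constructions, such as Jacobi sums of non-degenerate CM type \cite{Ku}.

Our main result has no exceptional set. It gives a condition on $q$ and $n$ alone under which LI($\chi$) holds for all moduli and all even characters of maximal order. We write $\omega(d)$ for the number of distinct prime factors of $d$, and $\zeta_d$ for a primitive $d$-th root of unity. We call $(q,n)$ \emph{admissible} if $n\geq5$ is prime and
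\begin{equation}\label{adm}
d\text{ is prime}\qquad\text{or}\qquad q>2^{4\omega(d)+6}.
\end{equation}

\begin{theorem}[Maximal order $\Rightarrow$ linear independence]\label{main}
Let $(q,n)$ be admissible. For every monic irreducible $M\in\F_q[t]$ of degree $n$ and every even character $\chi$ modulo $M$ of order $d$, the polynomial $L^*(u,\chi)$ is irreducible over $\Q(\zeta_d)$, and \textup{LI($\chi$)} holds.
\end{theorem}

Each alternative in \eqref{adm} has a simple special case.

\begin{corollary}\label{cor}
Let $n\geq5$ be prime.
\begin{enumerate}
\item There is an effectively computable $q_0(n)$ such that the conclusion of Theorem \ref{main} holds for all prime powers $q\geq q_0(n)$.
\item Suppose that $2^n-1$ is prime, and let $M\in\F_2[t]$ be irreducible of degree $n$. Then \textup{LI($\chi$)} holds for every non-trivial character $\chi$ modulo $M$. Moreover, $\prod_{\chi\neq1}L^*(u,\chi)$ is irreducible over $\Q$, so all its zeros are simple.
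\end{enumerate}
\end{corollary}

The irreducibility in Theorem \ref{main} is forced by the leading coefficient of $L^*(u,\chi)$. This coefficient is a Gauss sum divided by $q$, and up to a root of unity it depends only on the character of the residue field. This explains why no modulus is exceptional. For a character $\chi$ of $\F_{q^n}^\times$, let $g(\chi)$ be its Gauss sum with respect to any non-trivial additive character.

\begin{theorem}[Indecomposability of Gauss sums]\label{gauss}
Let $(q,n)$ be admissible, and let $\chi$ be a character of $\F_{q^n}^\times/\F_q^\times$ of order $d$. There is no factorization
$$g(\chi)/q=\alpha\beta,\qquad \alpha,\beta\in\Z[\zeta_d],$$
in which $|\alpha|^2=q^e$ for an integer $1\leq e\leq n-3$.
\end{theorem}

As an application, consider the race $S_\chi(X):=\sum_{\deg P\leq X}\Re\chi(P)$, where $P$ runs over monic irreducible polynomials and $X$ over positive integers. The next result is an unconditional counterpart of the Bessel product formulas in \cite{RS,Sa,Fi}.

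\begin{theorem}[The limiting distribution of the race]\label{race}
Let $\chi$ be as in Theorem \ref{main}. Then $Xq^{-X/2}S_\chi(X)$ has a limiting distribution, with Fourier transform
$$\prod_{j=1}^{n-2}J_0\left(\frac{\sqrt q\,\xi}{|\alpha_j-1|}\right).$$
The sets $\{X:S_\chi(X)>0\}$ and $\{X:S_\chi(X)<0\}$ both have natural density $\frac12$.
\end{theorem}

\begin{remark}
There are infinitely many admissible pairs for each prime $n\geq5$. For fixed $q$, their infinitude would follow from the usual conjectures on primes of the form $(q^n-1)/(q-1)$, at least when $q$ is prime, but we cannot prove it. Theorem \ref{main} concerns one $L$-function at a time, and does not assert joint independence for different characters. We obtain nothing over $\Q$ or for non-constant elliptic curves, so the hypotheses of \cite{Fi} remain open.
\end{remark}

\begin{remark}
Several ideas in the proofs come from earlier work. Deducing multiplicative independence from a valuation that singles out one Frobenius eigenvalue is in the spirit of Zarhin \cite{Za} and Lenstra and Zarhin \cite{LZ}. Writing a cyclotomic integer of small mean square as a short sum of roots of unity goes back to Cassels \cite{Ca}, and the passage to group rings is standard in the theory of difference sets \cite{Tu}. Lemma \ref{structure} is modelled on the theorem of Green and Sanders \cite{GS} on functions of small spectral norm. Invariance under $\F_q^\times$ gives us a short proof with a linear bound.
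\end{remark}

\section{Proof of linear independence (Theorem \ref{main})}

In this section we deduce Theorem \ref{main} and its consequences from Theorem \ref{gauss}. We first express the coefficients of $L^*(u,\chi)$ as character sums over projective subspaces. We then find a prime above $p$ which divides exactly one $\alpha_j$. Once $L^*(u,\chi)$ is irreducible, Galois conjugation provides such a prime for every $j$, and this rules out all relations.

Throughout, $n\geq5$ is prime and $\F=\F_{q^n}$. Thus every element of $\F\setminus\F_q$ has degree $n$ over $\F_q$. The cyclic group $G:=\F^\times/\F_q^\times$ is also the projective space of $\F$. We call a character of $G$ \emph{faithful} if it has order $d$. The faithful characters form a single Galois orbit over $\Q$.

For $c=\sum_xc(x)x\in\Z[G]$, put
$$c^*:=\sum_xc(x)x^{-1},\qquad \chi(c):=\sum_xc(x)\chi(x),\qquad \|c\|_1:=\sum_x|c(x)|.$$
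Subspaces of $\F$ are always $\F_q$-linear. For a subspace $V$, let $[V]\in\Z[G]$ be the sum of its projective points.

Fix a non-zero linear form $\lambda:\F\to\F_q$ with kernel $H$, and a non-trivial additive character $\psi$ of $\F_q$. Every non-trivial additive character of $\F$ has the form $\psi\circ\lambda$. We have
\begin{equation}\label{orth}
\sum_{a\in\F_q^\times}\psi(\lambda(ax))=q\,1_H(x)-1.
\end{equation}
Hence, for non-trivial $\chi$,
\begin{equation}\label{gH}
g(\chi)=q\,\chi([H]),\qquad |\chi([H])|^2=q^{n-2}.
\end{equation}

Identify $\F_q[t]/(M)$ with $\F$, and let $\theta$ be the image of $t$. The monic polynomials of degree at most $j$ represent the projective points of $\langle1,\theta,\dots,\theta^j\rangle$ for $j<n$. Therefore
\begin{equation}\label{coeff}
L^*(u,\chi)=\sum_{j=0}^{n-2}\chi\big([\langle1,\theta,\dots,\theta^j\rangle]\big)u^j.
\end{equation}

Let $\tau:\F^\times\to\overline{\Q}_p^\times$ be the Teichm\"uller character. Since $n$ is odd, $\gcd(q^2-1,q^n-1)=q-1$. So $\tau^{\pm(q-1)}$ and $\tau^{\pm(q^2-1)}$ are faithful characters of $G$. A faithful complex character can be carried to any one of them by an embedding $\overline\Q\to\overline\Q_p$.

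\begin{lemma}\label{line}
Let $x\in\F\setminus\F_q$ and $\Lambda=\langle1,x\rangle$. Then $\tau^{q^2-1}([\Lambda])$ and $\tau^{1-q^2}([\Lambda])$ are $p$-adic units. In particular, $|\chi([\Lambda])|^2\neq q$ for every faithful $\chi$.
\end{lemma}

\begin{proof}
We have $(x+a)^{q^j-1}=1+(x^{q^j}-x)/(x+a)$ for $a\in\F_q$, and $\sum_a(x+a)^{-1}=-(x^q-x)^{-1}$. Thus
$$s_j:=1+\sum_{a\in\F_q}(x+a)^{q^j-1}=\frac{x^q-x^{q^j}}{x^q-x},$$
which is non-zero for $2\leq j\leq n-1$. The first number in the lemma reduces to $s_2$. The second reduces to $s_{n-2}^{q^2}$, because $z^{1-q^2}=(z^{q^{n-2}-1})^{q^2}$ for $z\in\F^\times$. So both are units. Their product is the image of $|\chi([\Lambda])|^2$ under a suitable embedding, and $q$ is not a unit.
\end{proof}

\begin{lemma}\label{val}
Let $\chi$ be faithful. There are valuations $v_0,v_1$ of $\overline\Q$ with $v_0(q)=v_1(q)=1$ such that, after renumbering the $\alpha_j$,
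$$v_0(\alpha_j)=0\quad\text{for all }j,\qquad v_1(\alpha_1)=1,\qquad v_1(\alpha_j)=0\quad\text{for }j>1.$$
\end{lemma}

\begin{proof}
Stickelberger's Theorem \cite[Proposition 6.13]{Wa} states that for $0<k<q^n-1$, the $p$-adic order of $g(\tau^{-k})$ is the sum of the base $p$ digits of $k$, divided by $p-1$. With the normalization $v(q)=1$, this gives $v(g(\tau^{1-q}))=1$ and $v(g(\tau^{1-q^2}))=2$.

Let $v_0$ and $v_1$ come from embeddings carrying $\chi$ to $\tau^{1-q}$ and to $\tau^{1-q^2}$ respectively. Taking $H=\langle1,\dots,\theta^{n-2}\rangle$, we obtain from \eqref{gH} and \eqref{coeff} that
$$\sum_jv_0(\alpha_j)=0,\qquad \sum_jv_1(\alpha_j)=1.$$
The $\alpha_j$ are algebraic integers, which proves the claim about $v_0$. By \eqref{coeff},
$$\sum_j\frac q{\alpha_j}=\sum_j\overline{\alpha_j}=-\overline\chi([\langle1,\theta\rangle]),$$
and this is a unit for $v_1$ by Lemma \ref{line}. So one of the algebraic integers $q/\alpha_j$ is a unit, that is, $v_1(\alpha_j)=1$. The remaining valuations are non-negative and sum to zero.
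\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $L^*(u,\chi)=L_1(u)L_2(u)$ over $\Q(\zeta_d)$, with $L_i(0)=1$ and $1\leq e:=\deg L_1\leq n-3$. The leading coefficients $\alpha$ of $L_1$ and $\beta$ of $L_2$ are products of inverse roots, up to sign. So they lie in $\Z[\zeta_d]$, and $|\alpha|^2=q^e$. By \eqref{gH} and \eqref{coeff} we have $\alpha\beta=g(\chi)/q$, contrary to Theorem \ref{gauss}. Hence $L^*(u,\chi)$ is irreducible.

The $\alpha_j$ are therefore distinct and are permuted transitively by $\mathrm{Gal}(\overline\Q/\Q(\zeta_d))$. Composing $v_1$ with elements of this group, we obtain valuations $v_1,\dots,v_{n-2}$ with $v_i(q)=1$ and $v_i(\alpha_j)=\delta_{ij}$.

If $m_0\pi+\sum_{j\geq1}m_j\vartheta_j=0$ with integers $m_j$, then
$$\prod_{j\geq1}\alpha_j^{2m_j}=q^{m_1+\dots+m_{n-2}}.$$
Applying $v_0$ shows that the exponent on the right is zero. Applying $v_i$ then gives $m_i=0$ for each $i\geq1$, and so $m_0=0$ as well.
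\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The bound $\omega(d)\ll\log d/\log\log d$ and the inequalities $q<d<q^n$ give $\omega(d)\ll n\log q/\log\log q$. So \eqref{adm} holds for large $q$, which proves (1).

In (2), every non-trivial character is even and faithful. The polynomials $L^*(u,\chi)$ are thus irreducible over $\Q(\zeta_d)$ and form one Galois orbit, and it suffices to show that they are distinct. If $L^*(u,\chi)=L^*(u,\chi^j)$, then by \eqref{coeff},
$$\chi(\theta)+\chi(\theta+1)=\chi(\theta^j)+\chi((\theta+1)^j).$$
As $d$ is prime, any four distinct $d$-th roots of unity are linearly independent over $\Q$. Hence $\{\theta^j,(\theta+1)^j\}=\{\theta,\theta+1\}$. If $j\not\equiv1\pmod d$, then $\theta^j=\theta+1$ and $\theta^{j^2}=\theta$, so that $j\equiv-1\pmod d$. This gives $\theta(\theta+1)=1$, which is impossible since $\theta$ has degree $n$.
\end{proof}

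\begin{proof}[Proof of Theorem \ref{race}]
The logarithmic derivative of the Euler product gives
$$\sum_{k\deg P=m}\chi(P)^k\deg P=-1-\sum_j\alpha_j^m.$$
The terms with $k\geq3$ contribute $O(q^{m/3})$. Those with $k=2$ contribute $O_n(q^{m/4})$, by the same formula for the non-trivial character $\chi^2$. Dividing by $m$ and summing over $m\leq X$, we find that
$$Xq^{-X/2}S_\chi(X)=-\sum_j\Re\left(\frac{\alpha_j}{\alpha_j-1}e^{iX\vartheta_j}\right)+o(1).$$
By LI($\chi$) and the Kronecker--Weyl Theorem, the vectors $(e^{iX\vartheta_j})_j$ are equidistributed on the torus of dimension $n-2$. So the limiting distribution is the law of $\sum_j\sqrt q\,|\alpha_j-1|^{-1}\Re Z_j$, with $Z_j$ independent and uniform on the unit circle. It has the stated Fourier transform, and it is symmetric and has no atoms.
\end{proof}

\section{Proof of indecomposability (Theorem \ref{gauss})}

Suppose that a factorization exists. Since $n-2$ is odd, we may exchange $\alpha$ and $\beta$ and assume by \eqref{gH} that
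\begin{equation}\label{setup}
\chi([H])=\alpha\beta,\qquad \alpha\overline\alpha=T:=q^e,\qquad 1\leq e\leq\frac{n-3}2.
\end{equation}
Choose $c,c'\in\Z[G]$ with $\chi(c)=\alpha$ and $\chi(c')=\beta$. Then
\begin{equation}\label{radon}
\chi(cc^*)=T,\qquad \chi(c^*[H])=T\chi(c').
\end{equation}
The coefficient of $y$ in $c^*[H]$ is the sum of $c$ over the projective hyperplane $y^{-1}H$, and every hyperplane has this form.

The idea is that $c$ can be taken to have about $T$ terms, while its hyperplane sums are essentially divisible by $T$. If $d$ is prime, these properties are directly incompatible. If $q$ is large, they force $c$ to be a single projective subspace, and we then show that no subspace satisfies the first equation in \eqref{radon}.

\begin{lemma}\label{prime}
If $d$ is prime, then \eqref{setup} is impossible.
\end{lemma}

\begin{proof}
The kernel of $\chi$ on $\Z[G]$ consists of the constant functions. We may therefore assume that $0$ is a most frequent value of $c$. Let $s$ be the size of the support of $c$, and put $S=\sum_xc(x)^2$. All non-trivial characters are conjugate to $\chi$, so Parseval's identity gives
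$$\frac12\sum_{x,y}(c(x)-c(y))^2=dS-\Big(\sum_xc(x)\Big)^2=(d-1)T.$$
For each $x$ there are at least $s$ elements $y$ with $c(y)\neq c(x)$. Hence $s\leq2T-1$. By the Cauchy--Schwarz inequality, $(d-s)S\leq(d-1)T$. Since $2T^2\leq2q^{n-3}<d$, we have $s(T+1)<d+T$, which is equivalent to $(d-1)T<(d-s)(T+1)$. Consequently
\begin{equation}\label{short}
\|c\|_1\leq S\leq T.
\end{equation}

Let $r=c^*[H]$. By \eqref{radon}, $r-Tc'$ is constant, so the values of $r$ are all congruent modulo $T$. They are not all equal, because $\chi(r)=T\beta\neq0$. They lie in $[-b,a]$, where $a$ is the sum of the positive values of $c$ and $-b$ is the sum of its negative values. As $a+b\leq T$, it follows that $a+b=T$ and that $r$ takes only the values $a$ and $-b$.

Thus equality holds throughout \eqref{short}, and $s=T\geq2$. Moreover, each hyperplane meets the support of $c$ in exactly $\{c>0\}$ or in exactly $\{c<0\}$. Take two distinct points of the support. A hyperplane containing both shows that $c$ has the same sign at these points. A hyperplane containing only one of them shows that it has opposite signs.
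\end{proof}

For the second alternative in \eqref{adm} we need a structure theorem. For $U:\F\to\Z$, write $\widehat U(y)=\sum_xU(x)\psi(\lambda(xy))$.

\begin{lemma}\label{structure}
Let $K\geq1$ and $0\leq k\leq n$ be integers, and assume that $q>64K^4$. Let $U:\F\to\Z$ satisfy $U(ax)=U(x)$ for all $a\in\F_q^\times$, and suppose that
$$\sum_xU(x)^2\leq Kq^k,\qquad \widehat U(y)\in q^k\Z\quad\text{for all }y.$$
Then $U$ is a sum of at most $2K$ functions $\pm1_V$, where each $V$ is a subspace of dimension $k$.
\end{lemma}

\begin{proof}
Put $b(y)=q^{-n}\widehat U(y)\in q^{k-n}\Z$. By Parseval's identity,
$$\sum_y|b(y)|\leq q^{n-k}\sum_yb(y)^2\leq K.$$
In particular $|U|\leq K$, by Fourier inversion.

For a subspace $V$, let $m(V)$ be the mean of $U$ on $V$, and let $V^\perp=\{y:\lambda(yV)=0\}$. The Fourier coefficients of the restriction of $U$ to $V$ are $b_z=\sum_{y\in z}b(y)$ for $z\in\F/V^\perp$, and $b_0=m(V)$. They satisfy $\sum_z|b_z|\leq K$ and $b_{az}=b_z$ for $a\in\F_q^\times$. So $|b_z|\leq K/(q-1)$ for $z\neq0$, and the variance of $U$ on $V$ is at most $K^2/(q-1)$. As $U$ takes integer values, $m(V)$ is within
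$$\eta:=\frac K{\sqrt{q-1}}\leq\frac1{8K}$$
of an integer. Call $V$ \emph{heavy} if $|m(V)|\geq\frac78$. Every other subspace has $|m(V)|\leq\eta$.

Suppose that $U\neq0$. A heavy subspace exists: take $\{0\}$ if $U(0)\neq0$, and otherwise take the span of a point where $U$ does not vanish. Let $V$ be a heavy subspace of the largest possible dimension $j$. We claim that $j=k$. The inequality $(\frac78)^2q^j\leq Kq^k$ shows that $j\leq k$.

For the reverse inequality, let $W(x)$ be the mean of $U$ on $x+V$. If $x\notin V$, then $V+\F_qx$ is not heavy, and
$$m(V+\F_qx)=\frac1q\,m(V)+\frac{q-1}q\,W(x).$$
Hence $|W(x)|\leq(q\eta+K)/(q-1)\leq2\eta$ for $x\notin V$. Since $\sum_x|W(x)|\leq\sum_x|U(x)|\leq Kq^k$, we obtain
$$\sum_xW(x)^2\leq K^2q^j+2\eta Kq^k\leq K^2q^j+\tfrac14q^k.$$
On the other hand, Parseval's identity and the fact that $b(y)\in q^{k-n}\Z$ give
$$\sum_xW(x)^2=q^n\sum_{y\in V^\perp}b(y)^2\geq q^k\sum_{y\in V^\perp}|b(y)|\geq q^k|m(V)|\geq\tfrac78q^k.$$
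So $q^{k-j}\leq\frac85K^2<q$, which proves the claim.

Let $\epsilon$ be the sign of $m(V)$. Since $\widehat{1_V}=q^k1_{V^\perp}$ and
$$\sum_x(U(x)-\epsilon1_V(x))^2\leq\sum_xU(x)^2-\tfrac34q^k,$$
the function $U-\epsilon1_V$ again satisfies the hypotheses. Repeating this step, we reach the zero function after at most $4K/3$ steps.
\end{proof}

From now on we put $K=2^{\omega(d)}$ and assume that $q>64K^4$. For each prime $\ell\mid d$, choose $g_\ell\in G$ of order $\ell$, and define
$$D:=\prod_{\ell\mid d}(1-g_\ell).$$
This element has exactly $K$ non-zero coefficients, each equal to $\pm1$. A character vanishes on $D$ if and only if it is not faithful. Hence, for $A\in\Z[G]$,
\begin{equation}\label{kill}
\chi(A)=0\iff DA=0.
\end{equation}

\begin{lemma}\label{ideal}
If every non-faithful character vanishes on $A\in\Z[G]$, then $A\in D\Z[G]$.
\end{lemma}

\begin{proof}
Since $\Q[G]$ is a product of fields, we have $A\in D\Q[G]$. Now $\Z[G]=\bigotimes_\ell\Z[G_\ell]$, where the $G_\ell$ are the Sylow subgroups of $G$. The ideal $(1-g_\ell)\Z[G_\ell]$ has the free quotient $\Z[G_\ell/\langle g_\ell\rangle]$, so it is a direct summand of $\Z[G_\ell]$ as an abelian group. The tensor product of these ideals is $D\Z[G]$, which is therefore a direct summand of $\Z[G]$. Thus $D\Q[G]\cap\Z[G]=D\Z[G]$.
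\end{proof}

Write $N_j=(q^j-1)/(q-1)$. For subspaces $V$ and $V'$,
\begin{equation}\label{inter}
([V][V']^*)(x)=N_{\dim(V\cap xV')}.
\end{equation}
Also, $G$ acts freely on the subspaces other than $0$ and $\F$. Indeed, a subspace stable under some $x\notin\F_q$ is stable under $\F_q[x]=\F$.

\begin{lemma}\label{single}
If \eqref{setup} holds, then $|\chi([V])|^2=q^e$ for some subspace $V$ of dimension $e+1$.
\end{lemma}

\begin{proof}
Put $h=Dc$. Comparing values at all characters and using \eqref{radon}, we find that
\begin{equation}\label{h}
hh^*=TDD^*,\qquad h^*[H]=TD^*c'.
\end{equation}
In particular $\sum_xh(x)^2=KT$. Also $\sum_xh(x)=0$, since the trivial character vanishes on $D$.

Pull $h$ back to a function $U$ on $\F^\times$, and set $U(0)=0$. Then $\sum_xU(x)^2\leq Kq^{e+1}$ and $\widehat U(0)=0$. For $y\neq0$, \eqref{orth} and \eqref{h} give
$$\widehat U(y)=q\,(h^*[H])(y)\in q^{e+1}\Z.$$
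We apply Lemma \ref{structure} with $k=e+1$ and collect the subspaces into $G$-orbits. This gives
$$h=\sum_iA_i[V_i],\qquad A_i\in\Z[G],\qquad \sum_i\|A_i\|_1\leq2K,$$
where the $V_i$ have dimension $e+1$ and lie in distinct orbits.

We have $V_i=xV_j$ only when $i=j$ and $x=1$. Since $N_{e+1}=T+N_e$, it follows from \eqref{inter} that $[V_i][V_j]^*=T\delta_{ij}+R_{ij}$, where the coefficients of $R_{ij}$ lie in $[0,N_e]$. Substituting in \eqref{h}, we obtain
$$DD^*-\sum_iA_iA_i^*=\frac1T\sum_{i,j}A_iA_j^*R_{ij}.$$
The coefficients on the left are integers. Those on the right have absolute value at most $4K^2/(q-1)<1$. Therefore
$$\sum_iA_iA_i^*=DD^*.$$
Evaluating at a non-faithful character $\chi'$ gives $\sum_i|\chi'(A_i)|^2=0$. By Lemma \ref{ideal}, the numbers $\gamma_i:=\chi(A_i)/\chi(D)$ thus lie in $\Z[\zeta_d]$. Evaluating at $\chi$ gives $\sum_i\gamma_i\overline{\gamma_i}=1$.

If $\gamma_i\neq0$, then $\gamma_i\overline{\gamma_i}$ is a totally positive algebraic integer. Its norm is at least $1$, and hence so is the mean of its conjugates. So exactly one $\gamma_i$ is non-zero, and it has absolute value $1$. For this $i$ we have $\alpha=\chi(h)/\chi(D)=\gamma_i\chi([V_i])$, and we take $V=V_i$.
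\end{proof}

\begin{lemma}\label{none}
If $V$ is a subspace of dimension $e+1$ with $1\leq e\leq(n-3)/2$, then $|\chi([V])|^2\neq q^e$.
\end{lemma}

\begin{proof}
Suppose otherwise. Define
$$B:=\{y\in G:\dim(V\cap yV)\geq e\},$$
and regard $1_B$ as an element of $\Z[G]$. By \eqref{inter} and the freeness of the action,
$$[V][V]^*-q^e=N_e1_B+R,$$
where the coefficients of $R$ lie in $[0,N_{e-1}]$. By \eqref{kill}, we have $D1_B=-DR/N_e$. The coefficients on the right have absolute value less than $K/q<1$, so $D1_B=0$. That is,
\begin{equation}\label{B}
\chi(1_B)=0.
\end{equation}
Since $1\in B$, this shows that $B$ contains the class of some $x\notin\F_q$.

Let $V^{(i)}=\{v:v,xv,\dots,x^iv\in V\}$. The space $V^{(1)}$ has codimension one in $V$. So $V^{(i+1)}=\{v\in V^{(i)}:x^iv\in V^{(1)}\}$ has codimension at most one in $V^{(i)}$. Hence $V^{(e)}$ contains some $v\neq0$. As $x$ has degree $n>e$, we conclude that
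$$V=v\langle1,x,\dots,x^e\rangle.$$

Thus $V\cap yV\neq0$ exactly when $y=a(x)/b(x)$ for non-zero coprime $a,b\in\F_q[t]$ of degree at most $e$. For such $y$, the elements of $V\cap yV$ correspond to the pairs of polynomials $f_1,f_2$ of degree at most $e$ with $f_1(x)b(x)=a(x)f_2(x)$. Because $2e<n$, this is an identity of polynomials, so $(f_1,f_2)$ is a polynomial multiple of $(a,b)$. It follows that
$$\dim(V\cap yV)=e+1-\max(\deg a,\deg b).$$
So $B$ is the set of classes of quotients of two non-zero elements of $\Lambda=\langle1,x\rangle$. By \eqref{inter}, this means that $[\Lambda][\Lambda]^*=q+1_B$. Now \eqref{B} gives $|\chi([\Lambda])|^2=q$, which contradicts Lemma \ref{line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
A factorization would give \eqref{setup}. If $d$ is prime, this is excluded by Lemma \ref{prime}. Otherwise $q>2^{4\omega(d)+6}=64K^4$, and it is excluded by Lemmas \ref{single} and \ref{none}.
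\end{proof}

\begin{remark}
Theorem \ref{gauss} fails if $n$ has a proper divisor $m\geq3$. The restriction $\chi_m$ of $\chi$ to $\F_{q^m}^\times$ is then non-trivial. For the standard additive characters,
$$\frac{g(\chi)}q=\frac{g(\chi_m)}q\sum_{\mathrm{Tr}_{\F_{q^n}/\F_{q^m}}(x)=1}\chi(x),$$
and the first factor is an element of $\Z[\zeta_d]$ of absolute value $q^{(m-2)/2}$. In such degrees, a proof of irreducibility must use more than the indecomposability of the leading coefficient.
\end{remark}

\end{document}
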